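# TANGENCIES AND MISIUREWICZ POINTS ARE THE ONLY BREAKING POINTS IN QUARTIC MAPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the parameter of the map $1-ax^2$ alternates between two values, the bifurcation diagram has breaking points, at which it jumps. Romera et al. calculated those produced by a fixed point, either by tangency or by instability. We prove that these two mechanisms, with all periods allowed, are the only ones. The result holds for every positive value of the fixed parameter, as long as both critical orbits are bounded. At all other parameter values the diagram has equal left and right limits, which we determine. We also prove that hyperbolic maps are dense on each of these parameter lines. No genericity hypothesis is used.

## 1. Introduction

Switching the parameter of a quadratic map is a simple model of seasonality [Maier & Peacock-López, 2010]. Romera et al. [2014] observed that alternating $a$ and $a_*$ in $1-ax^2$ amounts to iterating two quartic maps, whose bifurcation diagrams jump at certain *breaking points*. They gave equations for the jumps caused by a tangent fixed point, or by a critical orbit that lands on an unstable fixed point in one or two steps. Jumps of the second kind are crises in the sense of Grebogi et al. [1983]. Their work does not decide whether other mechanisms exist.

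Sander and Yorke [2007] proved that, in generic families of interval maps, explosions of the chain recurrent set come from saddle-node bifurcations or from homoclinic and heteroclinic tangencies. This does not settle the question. Their hypotheses are not known to hold for a given $a_*$. Moreover, a bifurcation diagram shows the limit set of one orbit, and one must prove that the parameter can drive this orbit to the recurrent points that it could reach.

That problem is tied to the density of hyperbolicity. Density holds in nontrivial analytic families of regular unimodal maps [Kozlovski, 2003; see also Avila et al., 2003]. It holds for real polynomials with real critical points [Kozlovski et al., 2007], and in the two-parameter family of compositions of logistic maps [Radulescu, 2007]. Van Strien [2010] proved it for generic one-parameter families, and showed that it fails on an algebraic curve of cubic maps. None of these results applies to a prescribed line $a_*=\text{constant}$.

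Here we treat every such line. Section 2 states the results. Section 3 shows how to steer a critical orbit unless its itinerary is frozen. Section 4, the main step, shows that an aperiodic itinerary cannot be frozen. Section 5 deduces the theorems and gives sufficient conditions for breaking. Sections 6 and 7 contain examples and conclusions.

## 2. Alternate Quadratic System and Statement of Results

### 2.1 The two-sheeted map

Fix $b=a_*>0$. On two copies of the line, called sheets, put
$$F_a(x,0)=(1-ax^2,\,1),\qquad F_a(x,1)=(1-bx^2,\,0).$$
The second iterate is the quartic $D(x)=1-b(1-ax^2)^2$ on sheet 0 and the quartic $C(x)=1-a(1-bx^2)^2$ on sheet 1. The orbits of the critical points $c_0=(0,0)$ and $c_1=(0,1)$ are those of systems A and B of Romera et al. We identify a point with its coordinate when the sheet is clear.

Let $c$ be either critical point and $c'$ the other. Write $x_n=x_n(a)=F_a^n(c)$. The critical value $v'=F_a(c')$ is the point $1$ on the sheet of $c$. The *itinerary* of $c$ is the sequence of signs of $x_n$, $n\ge1$. It is *aperiodic* if it has no zero and is not eventually periodic. A point is *postcritical* if it equals $F_a^n(c_i)$ for some $i$ and some $n\ge1$.

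The *working set* $\mathcal A$ is the interior of the set of $a>0$ for which both critical orbits are bounded. It contains $(0,2)$ if $b\le2$. When both critical orbits are bounded, the Julia set of $C$ is connected. The real points with bounded orbit then form a set $X$ of two symmetric compact intervals, whose left endpoints are a cycle.

The bifurcation diagram of $c$ is $a\mapsto\omega_a(c)$, the $\omega$-limit set. Its one-sided limits at $a_0\in\mathcal A$ are
$$L^\pm=\{\lim y_k:\ y_k\in\omega_{a_k}(c),\ a_k\to a_0,\ \pm(a_k-a_0)>0\}.$$
These sets are nonempty and compact, and $F_{a_0}(L^\pm)=L^\pm$. We call $a_0$ a **breaking point** if $L^+\ne L^-$. This is equivalent to a jump in the diagram of either quartic. Jumps of every size and period count.

A parameter is a *tangency value* if some real cycle has multiplier $+1$. It is a *Misiurewicz value* if a critical point lands on a repelling cycle. All other values are *ordinary*. With $F=F_{a_0}$, put
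$$\Omega(B)=\bigcap_N\overline{\bigcup_{n\ge N}F^n(B)},\qquad K(x)=\bigcap_{B\text{ neighborhood of }x}\Omega(B).$$
A *cycle of intervals* is a finite union of disjoint nondegenerate compact intervals that $F$ maps onto one another cyclically.

**Theorem 1.** *Let $b>0$ and let $a_0\in\mathcal A$ be ordinary. Then $L^+=L^-$ for both critical points. If $K(c)$ is a cycle of intervals, this common limit is the closure of the set of periodic points in $K(c)$. Otherwise it is $K(c)$, which is a cycle or a minimal Cantor set.*

*Hence every breaking point is a tangency value or a Misiurewicz value, and is algebraic over $\mathbb Q(b)$.*

**Theorem 2.** *For every $b>0$, the values of $a$ for which both critical points converge to hyperbolic attracting cycles are dense in $\mathcal A$.*

Exchanging the sheets gives the same statements with $a$ fixed and $a_*$ variable.

### 2.2 Results that we use

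In (K1)–(K3), both critical orbits are bounded.

**(K1)** [de Melo & van Strien, 1993; Milnor, 2006]. There are no wandering intervals. The Schwarzian derivative is negative. Every non-repelling cycle is real and has a critical point in its immediate basin (Singer's theorem). It attracts from both sides if its multiplier is not $+1$. A bounded orbit converges to a cycle if and only if its itinerary is eventually periodic.

**(K2)** [Kozlovski et al., 2007]. Take two real polynomials with real nondegenerate critical points, connected Julia sets and no neutral cycles. If they are topologically conjugate on $\mathbb R$, they are quasiconformally conjugate on $\mathbb C$.

**(K3)** The Julia set of $C$ carries no invariant line field [Shen, 2003]. Consequently [McMullen & Sullivan, 1998], the quasiconformal class of $C$ is the holomorphic image of a connected complex manifold. Its dimension is at most the number of $c_0,c_1$ that have an infinite orbit in the Fatou set.

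Each polynomial in this class has a unique normal form $1-\mathbf a(1-\mathbf b x^2)^2$, obtained by placing the shared critical value at $1$ and the remaining critical point at $0$. Thus $\mathbf a$ and $\mathbf b$ are holomorphic functions on that manifold.

**(K4)** [Kozlovski, 2003, Theorem C]. Take an analytic one-parameter family of analytic unimodal maps with nondegenerate critical point. Suppose that, for each map, the critical $\omega$-limit set either contains no neutral cycle or is one. Then either all the maps are combinatorially equivalent or hyperbolic maps are dense.

**(K5)** [Douady & Hubbard, 1984–85; Goldberg & Milnor, 1993; Milnor, 2006]. If the Julia set is connected, a repelling periodic point is the landing point of finitely many external rays, at least one, and they are periodic. For any polynomial, a periodic ray that meets no precritical point lands at a repelling or parabolic point. In the repelling case this persists under perturbation, and the closed ray moves holomorphically.

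We also use that a holomorphic motion over a disc extends to the plane, and that its Beltrami coefficient depends holomorphically on the parameter [Słodkowski, 1991; Bers & Royden, 1986].

**Property 1.** *Let $a$ be complex.*

1. *For small $a\neq0$, both critical orbits converge to one attracting cycle.*
2. *Unless $b=1$ and $c=c_0$, the polynomials $x_n(a)$, $n\geq1$, are nonzero and of unbounded degree, and $c$ escapes for large $|a|$. In the exceptional case $c$ is always periodic.*
3. *For each period, only finitely many $a$ have a cycle with multiplier $\pm1$.*

*Proof.* For small $a$, $C$ contracts the disc $|x|\le2$ into itself, which gives (1). For (2), note that $C(0)=1-a$ and $C(1)=1-a(1-b)^2$, and that $|C(x)|>2|x|$ when $|a|$ and $|x|$ are large. By (1), there are no neutral cycles for small $a$. So the resultants of $C^n(x)-x$ and $(C^n)'(x)\mp1$ are nonzero polynomials in $a$, which gives (3). ∎

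In particular, the non-ordinary values are countable and algebraic over $\mathbb Q(b)$.

**Property 2.** *Suppose that two parameters have bounded critical orbits, only repelling cycles, and the same pair of critical itineraries. Then they are equal.*

*Proof.* By (K1) and kneading theory [Milnor & Thurston, 1988], the maps are conjugate on $\mathbb R$. Apply (K2), and then (K3) with dimension zero. ∎

## 3. Orbits at an Ordinary Parameter Value

In this section $a_0\in\mathcal A$ is ordinary and $F=F_{a_0}$. Every non-repelling cycle attracts from both sides, and we call it a *sink*.

### 3.1 Stable sets

The arguments here are of a classical kind; compare Block and Coppel [1992] and Sander and Yorke [2007].

A compact set $Q=F(Q)$ is *stable* if it has arbitrarily small compact neighborhoods $N$ with $F(N)\subset\operatorname{int}N$. Sinks are stable. Such an $N$ also traps the orbits of $F_a$ for $a$ near $a_0$. Therefore, for stable $Q$:

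- **(S1)** If $\omega(x)$ meets $Q$, then $K(x)\subset Q$.
- **(S2)** If $\omega(c)$ meets $Q$, then $L^\pm\subset Q$.
- **(S3)** If $y\in L^\pm$ and $\omega(y)$ meets $Q$, then $y\in Q$.

For (S3), observe that an orbit of $F_a$ that passes close to $y$ ends up in $N$.

A nondegenerate compact interval $B\subset X$ is *admissible* if its endpoints are not eventually periodic and some point of $B$ is not attracted to a sink.

**Property 3.** *Let $B$ be admissible and $U=\bigcup_{n\ge0}F^n(B)$. Then every point of $\overline U\setminus U$ lies on a sink, and $\Omega(B)$ is a stable cycle of intervals. If $F$ has no sink, $\Omega(B)$ contains a critical point.*

*Proof.* By (K1), two images of $B$ intersect. So $U$ has finitely many components and $E=\overline U\setminus U$ is finite. Each point of $E$ has a preimage in $\overline U$, and all such preimages lie in $E$. Hence $E$ is a union of cycles with no other preimage in $\overline U$.

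If one of these cycles were repelling, it would have a neighborhood $V$, disjoint from $B$, with $F^{-1}(V)\cap\overline U\subset V$. Then $U$ would miss $V$, which is absurd. So they are sinks.

A repelling periodic point in $\overline U$ is therefore the image of a point of $B$, necessarily an interior one. No critical point lands on it, so it is interior to $U$. Thus each endpoint of $\overline U$ either maps eventually into the interior of $\overline U$ or lands on a sink.

It follows that $\overline U$ is Lyapunov stable and attracts a neighborhood of itself. Hence $\Omega(B)=\bigcap_nF^n(\overline U)$ is stable. Its components are finite in number and cyclically permuted. They are not points, since a stable cycle is a sink.

If $\Omega(B)$ has no critical point, some iterate is an increasing homeomorphism of a component. Such a map has a non-repelling fixed point. ∎

**Property 4.** *For $x\in\operatorname{int}X$, the set $K(x)$ is a cycle, a cycle of intervals, or a minimal Cantor set whose points are limits of periodic points.*

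*Proof.* If $x$ is attracted to a sink, $K(x)$ is that sink. Otherwise $K(x)$ is a nested intersection of sets $\Omega(B_k)$ with $B_k$ admissible. If their periods are bounded, one of the first two alternatives holds. If not, the components shrink to points by (K1). Then $F$ acts on $K(x)$ as an adding machine, and each component of $\Omega(B_k)$ contains a periodic point. ∎

### 3.2 Steering the critical orbit

**Property 5.** *Suppose that $c$ is not attracted to a sink. Let $J$ be a parameter interval with endpoint $a_0$. Let $p(a)$ be continuous on $J$, and either repelling periodic for all $a\in J$ or non-periodic for all $a\in J$. Assume that $p=p(a_0)$ lies in $K(c)$ and is not postcritical.*

*If $x_n(a)\ne p(a)$ for all $n\ge1$ and all $a\in J$, then $c$ has a constant aperiodic itinerary on a subinterval of $J$.*

*Proof.* Call a real point $e$ a *marker* if $F^k(e)=p$ for some $k\geq0$. No marker equals $1$. A *continuation* of $e$ is a continuous function $e(a)$ on $J$ with $e(a_0)=e$, with $F_a^k(e(a))=p(a)$, and with $F_a^j(e(a))\ne0$ for $0\le j<k$. We use three facts.

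1. A continuation never meets $x_n(a)$, $n\ge1$. This is the hypothesis.
2. Continuations of distinct markers never meet. If they did, the assumption on $p(a)$ would let us take the same $k$ for both. Their first $k$ points would have the same constant signs, so they would coincide on all of $J$.
3. If $e(a)<1$ on $J$, both preimages of $e$ have continuations.

Let $s=\sup_{n\ge1}x_{2n}(a_0)$, on the sheet of $c$. Consider a marker $e<1$ that has a continuation. On the sheet of $x_1=1$, it stays below $1$ by fact 1. On the sheet of $c$ the same holds if $e<s$, because it then stays below some $x_{2n}(a)\le1$.

So if $[s,1)$ contains no marker, induction shows that all markers have continuations. Otherwise choose a marker $w\in[s,1)$ and shrink $J$ so that $w$ has a continuation with $w(a)<1$. Shrink $J$ also so that $p(a)<1$, and so that $p(a)$ and $w(a)$ do not vanish unless they vanish at $a_0$.

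Take $n\ge1$ with $x_n(a_0)\neq0$. Choose an admissible interval $B$ that has $x_n$ as an endpoint, lies between $x_n$ and $0$, and does not contain $0$. By (S1), $p\in K(c)\subset\Omega(B)$. By Property 3, some image of $B$ contains $p$.

We claim that $B$ contains a marker with a continuation. This needs proof only when $w$ has been chosen. Let $k$ be least such that $F^k(B)$ contains $p$ or $w$, and let $e\in B$ be a corresponding preimage. For $1\le j<k$, the interval $F^j(B)$ contains $x_{n+j}$ and misses $w$. So it lies below $w$ whenever it is on the sheet of $c$. Facts 1–3 now continue $F^{k-1}(e),\dots,e$ in turn.

The function $e(a)$ meets neither $0$ nor $x_n(a)$, and it lies between them at $a_0$. So the sign of $x_n(a)$ is constant on $J$.

At most one $x_n(a_0)$, $n\geq1$, vanishes, because $c$ is not eventually periodic. By Property 1, that term has a constant nonzero sign on a subinterval. The resulting itinerary is aperiodic by (K1). ∎

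## 4. Aperiodic Itineraries Cannot Be Frozen

**Property 6.** *No critical point has a constant aperiodic itinerary on a nondegenerate interval in $\mathcal A$.*

Suppose that $c$ has such an itinerary $\sigma$ on an open interval $J$. Its orbit is then infinite and converges to no cycle. We obtain a contradiction in two cases.

### 4.1 Case: $c'$ converges to a hyperbolic attracting cycle for some $a\in J$

The idea of continuing a Beltrami coefficient analytically in the parameter comes from Douady and Hubbard [1985]. We continue it over a whole parameter wake, and then show that the wake reaches too far.

**Step 1. From real to complex parameters.** Shrink $J$ so that $c'$ is attracted throughout, with an orbit that is always infinite or always finite of one type. All cycles are then hyperbolic, and no relation between critical orbits changes along $J$.

The real points whose orbits meet a cycle or a critical orbit therefore move continuously and keep their order. By (K1), the gaps in the closure of this set lie in attracting basins or in the basin of infinity. Their finite endpoints belong to the set, and they map homeomorphically onto gaps. So the correspondence extends to a conjugacy, by the usual choice on fundamental domains.

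By (K2), all the quartics $C$ with $a\in J$ lie in one quasiconformal class. The manifold in (K3) has dimension at most one. On it, $\mathbf b$ takes the value $b$ uncountably often, so $\mathbf b$ is constant. The function $\mathbf a$ is nonconstant, hence open.

Fix $a_0\in J$. We conclude that the orbit of $c$ is bounded and infinite for all $a$ in a complex neighborhood of $a_0$.

**Step 2. A sector that the orbit avoids.** From now on the sheets are complex. We use the parameter $\tau$ with $a=\tau^3$, which makes the Böttcher coordinates single valued. Let $\tau_0>0$ correspond to $a_0$. Write $F=F_{\tau_0}$ and $P=\{x_n(\tau_0):n\ge0\}$.

By (K1), the component $(-u,u)$ of the real basin that contains $c'$ is periodic. So $w=F(\pm u)$ is a repelling periodic point, and $(w,1]$ lies in the basin. Neither $P$ nor the cycle of $w$ enters $(w,1]$. In particular $0<w<1$, so the rays that land at $w$ are not real.

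Let $Z$ be the cycle of $w$ together with all the rays that land on it, and let $\Theta$ be their set of angles. Let $S$ be the component of the complement of $Z$ that contains $v'$. It is bounded by $w$ and two complex conjugate rays, and $\overline S\cap P=\emptyset$.

Let $Y$ be the set of points that never enter $S$. Every bounded Fatou component eventually maps to the one containing $v'$, which lies in $S$. Almost every escaping point also enters $S$, since $S$ contains the rays of an interval of angles. So $Y$ is contained in the Julia set up to a null set, and it has empty interior.

Consider the parameters $\tau\ne0$ for which all rays with angles in $\Theta$ avoid precritical points and land at repelling points. This set is open. Let $\mathcal W$ be its component containing $\tau_0$.

Over $\mathcal W$, the set $Z$ moves holomorphically and equivariantly. It never meets $v'$. Otherwise $c'$, the only preimage of $v'$, would lie on one of the rays or on a repelling cycle.

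**Step 3. The orbit of $c$ is bounded for all $\tau\in\mathcal W$.** Let $N\subset\mathcal W$ be any simply connected domain containing $\tau_0$. Extend the motion of $Z\cup\{v'\}$ to a holomorphic motion $H_\tau$ of both sheets over $N$.

Define a Beltrami coefficient $\mu_\tau$ as follows. At a point that first enters $S$ at time $n\ge0$, it is the pullback by $F^n$ of the coefficient of $H_\tau$. On $Y$ it is zero. Then $\mu_\tau$ is holomorphic in $\tau\in N$ and has norm less than one. Let $h_\tau$ solve the Beltrami equation and fix $0$ and $1$ on each sheet. We claim that
$$h_\tau\big(x_n(\tau_0)\big)=x_n(\tau)\qquad(n\ge0).\tag{1}$$
Both sides are holomorphic on $N$. It is therefore enough to prove (1) on a small disc about $\tau_0$, where Step 1 applies.

On that disc the points $x_n(\tau)$ are distinct and never meet $H_\tau(Z)$. Hence they stay outside $H_\tau(\overline S)$. Together with $H_\tau$ on $\overline S\cup Z$, they define a holomorphic motion. Extend it to a motion $h^0_\tau$ of both sheets.

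Suppose that $h^k_\tau$ is a motion equal to $h^0_\tau$ on $\overline S\cup Z\cup P$. It fixes both critical values, so it lifts to a motion $\hat h_\tau$ with
$$F_\tau\circ\hat h_\tau=h^k_\tau\circ F.$$
By equivariance and continuity in $\tau$, the lift equals $h^0_\tau$ on $Z\cup P$, and it maps $S$ onto $H_\tau(S)$. Define $h^{k+1}_\tau$ to be $H_\tau$ on $S$ and $\hat h_\tau$ elsewhere. This is again a motion with the same properties, and it fixes $0$ on both sheets.

For each $\tau$, these maps are uniformly quasiconformal. The sequence is eventually constant at every point outside $Y$, and such points are dense. So it converges to a quasiconformal map $h^\infty_\tau$. This map satisfies (1), equals $H_\tau$ on $S$, and obeys $F_\tau\circ h^\infty_\tau=h^\infty_\tau\circ F$ outside $S$.

Its Beltrami coefficient therefore equals $\mu_\tau$ off $Y$, and is $F$-invariant on $Y$. If it were nonzero on a subset of $Y$ of positive area, pulling back would give an invariant line field on the Julia set, contrary to (K3). Hence $h^\infty_\tau=h_\tau$, which proves (1).

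By (1), the orbit of $c$ is bounded on $\mathcal W$, and thus on $\overline{\mathcal W}$. By Property 1, $\overline{\mathcal W}$ is compact.

**Step 4. The contradiction.** Let $m$ be a common period of the rays in $Z$. Let $\Pi$ consist of $0$ and the parameters at which $F_\tau^m$ has a fixed point of multiplier $1$. This set is finite by Property 1. Since $c$ does not escape on $\overline{\mathcal W}$, (K5) gives:

$(*)$ A point of $\overline{\mathcal W}\setminus\Pi$ lies in $\mathcal W$, unless $v'$ escapes with external angle in $\Theta$.

The escape rate $\gamma(\tau)=\lim2^{-n}\log^+|F_\tau^n(v')|$ is continuous, vanishes near $0$, and is harmonic where it is positive. Let $\tau_1$ maximize it on $\overline{\mathcal W}$.

If $\gamma(\tau_1)=0$, then $(*)$ gives $\partial\mathcal W\subset\Pi$. A nonempty bounded open set cannot have finite boundary.

If $\gamma(\tau_1)>0$, the Böttcher coordinate $\varphi(\tau)$ of $v'$ is holomorphic near $\tau_1$, with $\log|\varphi|=\gamma$. It is not constant, since $\gamma$ cannot be constant on a component of $\{\gamma>0\}$.

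Take a small punctured disc about $\tau_1$, disjoint from $\Pi$, on which $\varphi-\varphi(\tau_1)$ is a power of the local coordinate. Remove the arcs where the angle of $\varphi$ is in $\Theta$. Each remaining component contains points with $|\varphi|>|\varphi(\tau_1)|$. The open set $\mathcal W$ meets one of these components, and by $(*)$ it contains all of it. This contradicts the choice of $\tau_1$.

### 4.2 Case: $c'$ converges to no hyperbolic attracting cycle for any $a\in J$

Here $b\neq1$. By Property 1, we can choose an ordinary $a_0\in J$ with no neutral cycle and no postcritical critical point. Then $F_{a_0}$ has no sink.

Suppose that $c'\in K(c')$. Apply Property 5 to $c'$ with the constant target $p(a)=c'$. Both itineraries are then constant and aperiodic on an interval, contrary to Property 2.

So some cycle of intervals $\Omega(B)$ omits $c'$. By Property 3 it contains $c$. If $q$ is its period, then
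$$\sigma_{j+kq}=\sigma_j\qquad(0<j<q,\ k\ge0).\tag{2}$$
The map $g=F^q$ is even, and unimodal on the component containing $c$. We have $|x_{2q}|\le|x_q|$, for otherwise the sequence $x_{kq}$ would be eventually monotone and $\sigma$ would be eventually periodic.

Let $(a_1,a_2)\supset J$ be the maximal open interval on which the itinerary is $\sigma$. By Property 1, $0<a_1<a_2<\infty$.

At an endpoint, $c$ cannot be periodic or land on a periodic critical point, since it would then be attracted for nearby parameters. So its itinerary there is $\sigma$, with at most one symbol replaced by zero. In particular, the points $x_n(a)$ never collide on $[a_1,a_2]$. Their order is constant, and $|x_{2q}|<|x_q|$ throughout.

A zero at an endpoint means that $x_n=c'$. Then $x_{n+1}=1$ is the largest point of the orbit on its sheet, and this condition determines $n$. If zeros occurred at both endpoints, both critical itineraries would agree there, and Property 2 would give $a_1=a_2$. So at one endpoint, say $a_1$, there is no zero.

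At $a_1$, the image of $[-|x_q|,|x_q|]$ under $F^j$ has endpoints $x_j$ and $x_{q+j}$. By (2) and induction, it avoids $0$ for $0<j<q$. Choose $\rho$ slightly larger than $|x_q(a_1)|$. For $a$ near $a_1$, the map $g_a=F_a^q$ is unimodal on $[-\rho,\rho]$, sends this interval into its interior, and has negative Schwarzian derivative.

We may also arrange that the boundary is invariant, as is customary in (K4).

- Extend $g_a$ smoothly to an even unimodal map of a larger interval with a repelling fixed endpoint, so that every interior point eventually enters $(-\rho,\rho)$.
- Use the first entry maps to $(-\rho,\rho)$ as analytic charts on the interior.
- Near the fixed endpoint, the orbit space is an analytic circle. Identifying it with $\mathbb R_+/(x\sim2x)$ gives a chart in which the map is $x\mapsto2x$. Use the symmetric chart at the other endpoint.

The extended map is analytic in these charts. The identifications with the standard circle and interval can be chosen analytic in $a$, because analytic functions are dense among smooth functions on an analytic surface [Grauert, 1958]. The critical orbit is unchanged, and the hypothesis of (K4) on neutral cycles follows from the negative Schwarzian derivative of $g_a$.

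No map to the right of $a_1$ is hyperbolic. By (K4), all the maps near $a_1$ are combinatorially equivalent. So the itinerary is $\sigma$ on both sides of $a_1$, contrary to maximality. This completes the proof of Property 6. ∎

## 5. Breaking Points

### 5.1 Proof of Theorem 2

Let $J\subset\mathcal A$ be an open interval. We first find a hyperbolic attracting cycle for some $a\in J$. Suppose that there is none, and choose $a_0$ as in Section 4.2.

By Property 3, both $K(c_0)$ and $K(c_1)$ contain a critical point. By (S1), $c_1\in K(c_0)$ implies $K(c_1)\subset K(c_0)$. It follows that $c\in K(c)$ for one of the critical points. Property 5 with $p(a)=c$ now contradicts Property 6.

So one critical point converges to a hyperbolic attracting cycle on a subinterval. If the other lands on a critical point for some parameter there, it is attracted too. If it never does, its itinerary is constant, and hence eventually periodic by Property 6. It then converges to a cycle, which is hyperbolic and attracting except at countably many parameters. ∎

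### 5.2 Proof of Theorem 1

Write $K=K(c)$. By (S2) and Property 3, $L^\pm\subset K$. If $K$ is a cycle or a minimal Cantor set, invariance gives $L^\pm=K$. So let $K$ be a cycle of intervals, and let $R$ be the closure of its periodic points.

*The inclusion $R\subset L^\pm$.* Let $p\in K$ be repelling periodic, with continuation $p(a)$. By Properties 5 and 6, $c$ lands on $p(a)$ for parameters arbitrarily close to $a_0$ on each side. So $p\in L^\pm$.

If $p\in K$ lies on a sink, choose a point $z\in K$ in its basin that is neither periodic nor postcritical. It remains non-periodic for $a$ near $a_0$. By Properties 5 and 6, $c$ lands on $z$ for parameters arbitrarily close to $a_0$ on each side. Since the sink is stable, $L^\pm$ meets it and therefore contains it.

*The inclusion $L^\pm\subset R$.* Let $y\in L^\pm$ be non-periodic. Each critical orbit visits $y$ at most once. Since $F(L^\pm)=L^\pm$ and $F(R)\subset R$, we may replace $y$ by a distant preimage in $L^\pm$, and so assume that it is not postcritical.

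An endpoint of a cycle of intervals is the image of an endpoint or of a critical point. It is therefore periodic or postcritical. Hence $y$ is interior to $K$, and it suffices to show that $y$ is a limit of periodic points.

By (S3), $y\in K(y)$, so $K(y)$ is not a cycle. If it is a Cantor set, Property 4 gives the conclusion. Otherwise it is a cycle of intervals, with $y$ in its interior.

In that case take any small open interval $V\subset K(y)$ about $y$. Choose non-periodic points $z_-<y<z_+$ in $V$, and an admissible neighborhood $B\subset(z_-,z_+)$ of $y$. By Property 3, both $z_-$ and $z_+$ are images of points of $B$. Thus one point of $V$ returns to $V$ on its own left, and another returns on its own right. In an interval without periodic points, all returns move in the same direction [Block & Coppel, 1992, Chapter IV]. So $V$ contains a periodic point.

The assertion on algebraicity follows from Property 1. ∎

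### 5.3 Breaking points by tangency

**Property 7.** *Suppose that, at $a_0\in\mathcal A$, the point $c$ converges to a cycle $O$ of multiplier $+1$ without landing on it. Suppose also that $O$ continues to real cycles of the same period on exactly one side of $a_0$. Then $a_0$ is a breaking point.*

*Proof.* The return map is increasing near $O$. On the side where it has fixed points near $O$, the critical orbit converges to one of them, so the limit of the diagram is $O$. On the other side, every orbit leaves a fixed neighborhood of $O$. ∎

### 5.4 Breaking points by instability

**Property 8.** *Let $q$ be even. Suppose that, at $a_0\in\mathcal A$:*

- *$x_{2q}=-x_q\ne0$, and this fixed point of $F^q$ is repelling;*
- *$x_jx_{q+j}>0$ for $0<j<q$;*
- *the intervals $F^j([-|x_q|,|x_q|])$, $0\le j<q$, are disjoint;*
- *the polynomial $x_{2q}(a)+x_q(a)$ changes sign.*

*Then $a_0$ is a breaking point.*

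*Proof.* Let $Q$ be the union of these intervals. On one side of $a_0$ we have $|x_{2q}|<|x_q|$. There $F_a^q$ maps $[-|x_q|,|x_q|]$ into itself, so the limit of the diagram lies in $Q$.

On the other side, $x_q$ lies outside the interval $I_a$ bounded by the continued fixed point and its negative. A cycle contained in a sufficiently small fixed neighborhood $V$ of $Q$ meets $I_a$ in a cycle of $F_a^q$. If it were attracting, its immediate basin under $F_a^q$ would lie in $I_a$. By Singer's theorem that basin would contain $0$, and hence $x_q$, which is impossible.

By Theorem 2, there are parameters on this side, arbitrarily close to $a_0$, for which $\omega_a(c)$ is an attracting cycle. Such a cycle is not contained in $V$. So the limit on this side is not contained in $Q$. ∎

## 6. Examples

### 6.1 Period one

For $q=2$, the equation $x_4=-x_2$ is
$$a\,[1-b(1-a)^2]^2=2-a\quad\text{for system B},\qquad b\,[1-a(1-b)^2]^2=2-b\quad\text{for system A}.$$
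After removing trivial factors, these are the equations from which Romera et al. obtain their breaking points by instability. Their breaking points by tangency correspond to a fixed point of $C$ in Property 7.

### 6.2 Infinitely many breaking points when $1<a_*\le2$

This range contains both fixed values used by Romera et al. Take $c=c_1$. The function $x_2+x_4$ is negative just to the right of $a=1$, and it equals $1-b^{-1/2}>0$ at $a=1+b^{-1/2}$. Let $\bar a$ be its first zero in between.

For $1<a\le\bar a$, the quartic $C$ is a unimodal self-map of $[1-a,a-1]$. It starts with a globally attracting fixed point and ends as a full map. Fix an odd prime $r$.

Take the infimum of the parameters at which this unimodal map has a hyperbolic cycle of period $r$. At that value there is a cycle of period $r$ and multiplier $+1$ that continues only to the right. By Singer's theorem it attracts $c$, so Property 7 applies.

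Next take the infimum of the parameters at which the kneading sequence exceeds the one that ends a given period-$r$ window of the quadratic family. By the intermediate value theorem for kneading sequences [Milnor & Thurston, 1988], the two sequences are equal at that value. The map is then conjugate on its core to that quadratic map, which gives the first three conditions of Property 8 with $q=2r$. The definition of the infimum gives the change of sign.

Both mechanisms therefore occur with every odd prime period, and the list of breaking points is infinite.

## 7. Conclusions

For every $a_*>0$, the bifurcation diagrams of the alternate quadratic system can break inside the working set only at a tangency or at a Misiurewicz point. At every other value the two limits agree and are given by Theorem 1. Hyperbolic parameters are dense on each line, so no choice of $a_*$ produces an interval of robust chaos in the working set.

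Properties 7 and 8 give sufficient conditions for breaking in every period, but we do not decide whether each individual tangency or Misiurewicz value is a breaking point. Parameters at which a critical orbit escapes, and switching among three or more values, are not treated.
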